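# Exact ground-state spins at finite chemical potential in two-flavor matrix-QC₂D

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the matrix model of two-color two-flavor QCD with baryon, isospin and chiral chemical potentials. Its spin-0 and spin-1 (LOFF-like) phases have so far been obtained numerically, at infinite chemical potential and for coupling $g\ge1$. We prove their spins and degeneracies for every finite $g$, and show that LOFF-like phases occur at finite chemical potential for every such $g$ and every quark mass. Outside a bounded set of chemical potentials, the ground state has spin 0 or 1. For massless quarks at sufficiently strong coupling, this holds for all chemical potentials. At strong coupling the known phase diagrams set in only above the threshold $\widetilde\mu_B\simeq g^2/4R$, and at $g=\infty$ the full Hamiltonian is unbounded below. At weak coupling we obtain the massless sector energies in closed form to leading order, and find that two of the known phases disappear.

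## 1 Introduction

Two-color QCD (QC₂D) is a standard testing ground for ideas about dense quark matter. Splittorff, Son and Stephanov [1] argued that at large baryon and isospin chemical potentials $\mu_B$ and $\mu_I$ it has LOFF phases, which are not rotationally invariant. The matrix model [2] keeps only the homogeneous modes on a three-sphere of radius $R$. There the counterpart of a LOFF phase is a ground state with non-zero spin.

Acharyya, Aich, Bandyopadhyay and Vaidya [3] found such states in the two-flavor model. They sent $\mu_B$ to infinity together with either $\mu_I$ or the chiral chemical potential $c$. For $g\ge1$ they then compared spin-0 and spin-1 levels in a truncated oscillator basis, obtaining phases which they called I–VI. The one-flavor model has been studied numerically at strong coupling [4, 5] and at weak coupling [6], and in the adiabatic approximation [7].

Here we treat the full two-flavor Hamiltonian without truncation. We prove the spin and degeneracy of every phase of [3], against competitors of all spins and at every finite coupling. We also replace the infinite chemical potentials by finite ones, prove that the LOFF-like phases exist, and determine how the phase diagram changes at strong and weak coupling.

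For the spin-0 phases we adapt Lieb's spin-reflection positivity, which Freericks and Lieb extended to fermions coupled to oscillators [8]. The spin-1 phases need a different argument. They pose a Jahn–Teller problem: does the coupled ground state keep the symmetry of a fermion multiplet? Berry-phase arguments support this in many models [9], but there are counterexamples [10]. Even for the two-level $E\otimes e$ model, a proof at all couplings is recent [11]. We prove an inequality which reduces our problem exactly to one with positive amplitudes. The reduced operator resembles the eigenvector moment flow of random matrix theory [12].

Section 2 sets up the Hamiltonian and shows when quarks decouple exactly. Section 3 contains the results, and Section 4 states what remains open. The longer proofs are in the appendices.

## 2 Hamiltonian

We use the conventions of [3]. The coupling is $\nu=g^{-2/3}$, energies are in units of $(\nu R)^{-1}$, and $\nu>0$ unless stated otherwise. The glue is a real $3\times3$ matrix $M_{ia}$, with

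$$H_{YM}=-\tfrac12\nabla^2+V,\qquad V=\tfrac12\mathcal B_{ia}\mathcal B_{ia},\qquad \mathcal B_{ia}=\tfrac12\epsilon_{ijk}\epsilon_{abc}M_{jb}M_{kc}-\nu M_{ia}. \tag{2.1}$$

The ground state $\Omega$ of $H_{YM}$ is unique and positive, and hence a spin and color singlet. We call its energy $E_{YM}$.

Each flavor $f=1,2$ has eight fermionic modes $\psi_f=(b_f,d_f^\dagger)^T$. With $X=M_{ia}\,\sigma^i\otimes T^a$, the Hamiltonian is

$$H=H_{YM}+\sum_f\psi_f^\dagger\begin{pmatrix}X+c&m\\ m&-X-c\end{pmatrix}\psi_f+2\mu_1\ell_1+2\mu_2\ell_2 . \tag{2.2}$$

Here $\mu_{1,2}=\mu_B\pm\mu_I$, and the charges $\ell_f=\frac12(N_{b_f}-N_{d_f})$ are conserved. The baryon number is $B=\ell_1+\ell_2$ and the isospin is $I=\ell_1-\ell_2$. Physical states are color singlets, and so have even fermion number. The map $b_f\to d_f$, $d_f\to-b_f$ reverses $\ell_f$ and preserves the other terms, in the real basis we now choose.

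Spin and color together act on $\mathbb C^2\otimes\mathbb C^2$ as the vector representation of $SO(4)$. In a real basis, $X$ ranges over all real symmetric traceless $4\times4$ matrices, and $\mathrm{Tr}X^2=|M|^2$. The group brings $M$ to the form $\mathrm{diag}(x,y,z)$ with $x\ge y\ge|z|$. The eigenvalues of $X$ are then [7]

$$\lambda_{1,2}=\tfrac12\big(-x\mp(y+z)\big),\qquad \lambda_{3,4}=\tfrac12\big(x\mp(y-z)\big). \tag{2.3}$$

We write $H=H_0+H_F$, where $H_F$ is independent of $M$ and

$$H_0=H_{YM}+\Gamma(X),\qquad \Gamma(X)=\sum_f\big(b_f^\dagger Xb_f+d_f^\dagger Xd_f\big).$$

By (2.3), $\|\Gamma(X)\|\le6x$. Writing $t_+=\max(t,0)$, we also have

$$2V\ge\nu^2(x-\nu)_+^2 . \tag{2.4}$$

Indeed, for $x>\nu$,

$$2V=(yz-\nu x)^2+(xz-\nu y)^2+(xy-\nu z)^2\ge(yz-\nu x)^2+2(x-\nu)^2|yz|.$$

The first term on the right gives (2.4) when $|yz|\le\nu^2$, and the second gives it otherwise. In particular, $H$ has discrete spectrum.

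For $m=0$, the occupation numbers $n=(n_j)$ of the four *species* $b_1,b_2,d_1,d_2$ are conserved. Up to a constant,

$$H_F=\sum_j\kappa_jn_j,\qquad \kappa=(c+\mu_1,\;c+\mu_2,\;c-\mu_1,\;c-\mu_2).$$

A species with $n_j=0$ or $4$ is an $SO(4)$ singlet and drops out of $\Gamma$. We call it *inert*, and call the others *active*. For any $m$, a flavor with $|\ell_f|=2$ is inert in the same sense.

Let $E(n)$ be the lowest physical level of $H_0$ in the sector $n$. It depends only on the unordered list of active occupations, which we use as its argument.

### 2.1 Effective Hamiltonian at finite chemical potentials

Define

$$K=\frac{21\nu}2+\frac{81}{4\nu^2},\qquad \varrho=\frac12\sum_j|\kappa_j|=\max\big\{2|c|,\,2|\mu_B|,\,2|\mu_I|,\,|c|+|\mu_B|+|\mu_I|\big\}. \tag{2.5}$$

**Lemma 1.**

(a) If $|\mu_B|+|\mu_I|>\sqrt{c^2+m^2}+K$, the flavor with the larger $|\mu_f|$ is inert in every ground state.

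(b) If $m=0$, each species with $|\kappa_j|>K$ is inert in every ground state. If $\varrho>3K$, there are at least two such species.

*Proof.* By (2.4), $H_0\ge-6\nu-18/\nu^2$. The trial function $e^{-\nu|M|^2/2}$ gives $E_{YM}\le9\nu/2+9/(4\nu^2)$. Thus $H_0\ge E_{YM}-K$.

The one-particle levels of $H_F$ are $\mu_f\pm\sqrt{c^2+m^2}$, each fourfold degenerate. Filling the negative ones gives a singlet in which $\langle\Gamma\rangle=0$. Multiplying it by $\Omega$ shows that

$$E_{gs}\le E_{YM}+\min H_F. \tag{2.6}$$

So a sector in which $H_F-\min H_F>K$ contains no ground state. Under either hypothesis, one particle or hole in the flavor or species concerned costs more than $K$.

Finally, $\kappa_1+\kappa_3=\kappa_2+\kappa_4$. Each $|\kappa_j|$ is therefore at most the sum of the other three, that is,

$$|\kappa_j|\le\varrho. \tag{2.7}$$

Hence the second largest $|\kappa_j|$ is at least $\varrho/3$. ∎

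In these regions, dropping the inert quarks involves no approximation.

## 3 Results

### 3.1 Spin of the ground state

**Theorem 1.** Let $\nu>0$ and $c\in\mathbb R$.

(a) Let $m=0$, and consider a sector with at most two active species. If the active occupations are $(2)$ or $(1,3)$, its lowest physical level is a single spin-1 triplet. Otherwise it is a single spin-0 state.

(b) Let $m>0$, let one flavor be inert, and let the other have charge $\ell$. The lowest physical level is a single spin-1 triplet for $\ell=\pm1$, and a single spin-0 state for $\ell=0,\pm2$.

(c) For any $m$, the lowest states of a sector with $B=0$ or $I=0$ have spin 0. If $\mu_B=0$ or $\mu_I=0$, all ground states have spin 0.

The spin-0 statements are proved in Appendix A, and the spin-1 statements in Appendix B. Part (b) covers the phases IV, V$_\pm$ and VI$_\pm$ of [3]. Part (a) covers the remaining ones, as Table 1 shows.

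| Phase | $(N_{d_1},N_{d_2})$ | Level of $H_0$ | Spin | Level$/\nu$ as $\nu\to\infty$ |
|---|---|---|---|---|
| I$_0$, III$_{-2}$, I$_{-4}$ | (0,0), (4,0), (4,4) | $E_{YM}$ | 0 | 9/2 |
| I$_{-1}$ | (1,1) | $E(1,1)$ | 0 | 5/2 |
| I$_{-2}$ | (2,2) | $E(2,2)$ | 0 | 7/2 |
| I$_{-3}$ | (3,3) | $E(3,3)$ | 0 | 9/2 |
| II$_{-1}$, II$_{-3}$ | (2,0), (4,2) | $E(2)$ | 1 | 9/2 |
| II$_{-2}$ | (3,1) | $E(1,3)$ | 1 | 7/2 |

*Table 1: The phases of [3] at large $\mu_B$ and $c$, for $\mu_I\ge0$. With $\Delta=c-\mu_B$, the chemical potentials add $\Delta(N_{d_1}+N_{d_2})-\mu_I(N_{d_1}-N_{d_2})$ to each level. The last column is derived in Section 3.3.*

**Theorem 2.** For every $\nu>0$ and $m\ge0$, only spins 0 and 1 occur in the ground space of $H$ when $(\mu_B,\mu_I,c)$ lies outside a bounded set. For $m=0$ this set can be taken to be the cuboctahedron $\varrho\le3K$.

*Proof.* For $m=0$, combine Lemma 1(b) with Theorem 1(a). For $m>0$ and $c$ in a bounded interval, combine Lemma 1(a) with Theorem 1(b). It remains to treat large $|c|$.

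Rotate the two chiral components of each $\psi_f$ so as to diagonalize $H_F$. This rotation commutes with $SO(4)$ and gives $H=H'+\delta H$. Here $H'$ is the massless Hamiltonian with $c$ replaced by $\mathrm{sgn}(c)\sqrt{c^2+m^2}$, and $\|\delta H(M)\|\le Cmx/|c|$.

Let $E'$ be the ground energy of $H'$. By (2.6), $H'-E'\ge H_0-E_{YM}$. Together with (2.4), this gives

$$\pm\delta H\le C_\nu\frac m{|c|}\,(H'-E'+1), \tag{3.1}$$

uniformly in the chemical potentials.

If $|c|>2(K+1)$, then $\varrho>3(K+1)$. By the proof of Lemma 1, sectors of $H'$ with three or more active species then lie at least 1 above $E'$. In each of the finitely many other sectors, Theorem 1(a) separates spins $J\ge2$ from the bottom by a gap depending only on $\nu$. By (3.1), these gaps stay open when $m/|c|$ is small. ∎

#### 3.1.1 LOFF-like phases

In a triplet, the quark spin $S_i$ obeys $\langle S_i\rangle=f\langle J_i\rangle$. Kinematics allows $-\frac12\le f\le1$, and positive values were found numerically in [3].

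**Theorem 3.** For every $\nu>0$, the binding energy $\delta=E_{YM}-E(2)$ is positive. Let $m=0$, and suppose that three species have $|\kappa_j|>K$. The ground state is a spin-1 triplet if the fourth has $|\kappa|<\delta/2$, and a singlet if it has $|\kappa|>\delta/2$. Moreover, $f>0$ in every triplet of Theorem 1.

*Proof.* The inequalities $\delta>0$ and $f>0$ are proved in Appendix B. By Lemma 1, three species are inert. The fourth must then have occupation 0, 2 or 4, with energies $E_{YM}$, $E_{YM}-\delta+2\kappa$ and $E_{YM}+4\kappa$. Compare these and apply Theorem 1(a). ∎

Thus, at large but finite chemical potentials, the phases II$_{-1}$ and II$_{-3}$ are exactly the strips $\big|\Delta\mp|\mu_I|\big|<\delta/2$. The phases V$_\pm$ are the strips $\big||c|-|\mu_B-\mu_I|\big|<\delta/2$, of the same width.

By (3.1), any narrower strip survives a quark mass once $|c|$ is large enough. **LOFF-like phases therefore exist at finite chemical potential for every $\nu>0$ and every $m$.**

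### 3.2 Strong coupling

At $\nu=0$, the potential vanishes along the valley $y=z=0$. Transverse fluctuations lift such valleys [13], and fermions can cancel or reverse this effect [14]. In the present model an exact identity controls the competition.

A half-filled species consists of a colorless spin triplet $u_i$ and a spinless color triplet $v_a$. Covariance and (2.3) show that, with suitable phases, $\Gamma(X)$ acts on $\Psi=(u,v)$ as

$$\mathcal T=\begin{pmatrix}0&M\\M^T&0\end{pmatrix}.$$

**Lemma 2.** For $\nu\ge0$ and smooth, compactly supported $\Psi$,

$$\begin{aligned}2\langle\Psi,(H_{YM}+2\mathcal T)\Psi\rangle={}&\|\epsilon_{abc}\partial_{ia}v_c-\epsilon_{ijk}\mathcal B_{jb}u_k\|^2+\|\epsilon_{ijk}\partial_{ia}u_k-\epsilon_{abc}\mathcal B_{jb}v_c\|^2\\&+\|\partial_{ia}v_a\|^2+\|\partial_{ia}u_i\|^2+\|\mathcal B^Tu\|^2+\|\mathcal Bv\|^2 .\end{aligned}\tag{3.2}$$

The norms include a sum over the free indices.

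*Proof.* We may take $\Psi$ real. In three dimensions, $\int(|\mathrm{curl}\,v|^2+|\mathrm{div}\,v|^2)=\int|\nabla v|^2$. Applied to each row and column of $M$, this shows that the terms with two derivatives sum to $\|\nabla\Psi\|^2$. By Lagrange's identity, the terms with two $\mathcal B$'s sum to $\int2V|\Psi|^2$.

The cross terms are $-2\int\epsilon_{ijk}\epsilon_{abc}\mathcal B_{jb}\,\partial_{ia}(u_kv_c)$. Since $\epsilon_{ijk}\epsilon_{abc}\partial_{ia}\mathcal B_{jb}=4M_{kc}$, they equal $8\int u^TMv=4\langle\mathcal T\rangle$. ∎

Put $D(n)=\frac12\sum_j\min(n_j,4-n_j)$, which is an integer in physical sectors. In Appendix C we deduce that, for $0<\nu\le1$,

$$E(n)\ge-\frac{(D-2)_+^2}{2\nu^2}-\frac C\nu,\qquad E(2,2,2,2)\le-\frac2{\nu^2}+C. \tag{3.3}$$

**Theorem 4.** For each $m\ge0$ there are $\nu_0,C>0$ such that the following hold for $0<\nu<\nu_0$.

(a) If $\varrho<1/(2\nu^2)-C/\nu$, every ground state has $B=I=J=0$. For $m=0$, all four species are half-filled.

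(b) If $m=0$ and $\varrho>1/(2\nu^2)+C/\nu$, at most two species are active in the ground state.

(c) If $m=0$, only spins 0 and 1 occur in the ground space, for all $(\mu_B,\mu_I,c)$.

*Proof.* First let $m=0$, and measure energies from $\min H_F$. Species $j$ then costs at least $|\kappa_j|\min(n_j,4-n_j)$. By (2.7) and (3.3), up to errors $O(1/\nu)$ uniform in the chemical potentials:

- the lowest energy with at most two active species is $0$;
- the sector $(2,2,2,2)$ has energy $4\varrho-2/\nu^2$;
- a sector with $D=3$ has energy at least $2\varrho-1/(2\nu^2)$;
- a sector with $D=2$ and three or more active species has energy at least $\varrho$.

The last two bounds exceed $\min(0,\,4\varrho-2/\nu^2)$ by at least $1/(2\nu^2)$, for every $\varrho$. Only the first two cases can therefore occur, and they cross at $\varrho=1/(2\nu^2)$. Theorem 1 gives their spins.

The mass term is bounded and conserves $B$ and $I$. Enlarging $C$ and using Theorem 1(c) thus gives (a) for $m>0$. ∎

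In both regimes of [3], $\varrho=2\mu_B+O(1)$. For massless quarks, the effective Hamiltonians used there are exact above, and fail below, the threshold

$$\mu_B=\frac1{4\nu^2}+O(1/\nu),\qquad\text{that is,}\qquad \widetilde\mu_B\simeq\frac{g^2}{4R}$$

in physical units. So the limits $g\to\infty$ and $\mu_B\to\infty$ do not commute.

**Theorem 5.** Let $\nu=0$. Then $H$ is unbounded below on physical states, for all finite $m,\mu_B,\mu_I,c$. In the sector with active occupations $(2,2)$, the spectrum of $H_0$ starts exactly at 0, and 0 is not an eigenvalue. Along any sequence of normalized states in that sector with energy tending to 0, $\Phi=\langle|M|^2\rangle$ tends to infinity.

*Proof.* Appendix C gives trial states with energy tending to $-\infty$ in $(2,2,2,2)$, and to 0 in $(2,2)$. The first claim follows because $H_F$ is bounded.

In $(2,2)$, $H_0$ is the average of two copies of $H_{YM}+2\mathcal T$. It is therefore non-negative, and we take its Friedrichs extension. The matrix $\mathcal B$ is invertible almost everywhere, so the last two terms of (3.2) exclude a zero mode.

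Suppose $\Phi$ stayed bounded along a subsequence. Since $\|\Gamma\|\le2|M|$ here, so would the kinetic energy. Rellich's theorem would then give a normalized $L^2$ limit with $\mathcal B^Tu=\mathcal Bv=0$, which is impossible. ∎

This proves the divergence of $\Phi$ which [3] inferred from fits, in phase I$_{-2}$ and in the massless phase IV.

### 3.3 Weak coupling

**Theorem 6.** Let $(\gamma_0,\dots,\gamma_4)=(0,-\frac32,-1,-\frac12,0)$. In every physical sector, as $\nu\to\infty$,

$$E(n)=\nu\,\min\Big\{\frac92,\ \frac{11}2+\sum_j\gamma_{n_j}\Big\}+O(\nu^{2/5}). \tag{3.4}$$

If at most two species are active, $E(n)$ and the corresponding $\Phi$ are real-analytic on $0<\nu<\infty$.

*Proof.* The potential vanishes only at $M=0$ and on the gauge orbit $\nu\,SO(3)$. At $M=0$ there are nine modes of frequency $\nu$. At $M=\nu\mathbb 1$ we have $\delta\mathcal B=\nu(\mathbb 1\,\mathrm{Tr}\,\delta M-\delta M-\delta M^T)$, so the normal frequencies are $\nu$ (once) and $2\nu$ (five times). The zero-point energies are thus $9\nu/2$ and $11\nu/2$, as also noted in [6]. By (2.3), the lowest quark energies at these minima are $0$ and $\nu\sum_j\gamma_{n_j}$.

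For the lower bound, localize to distance $\nu^{-1/5}$ from the zeros, as in [15]. The localization error, the anharmonic terms, the Jacobian and the variation of $\Gamma$ contribute $O(\nu^{2/5})$. The kinetic energy along the orbit is non-negative. Elsewhere, $V\ge C^{-1}\nu^2\,\mathrm{dist}^2$ by the Hessians above and (2.4), so $V+\Gamma$ is at least of order $\nu^{8/5}$.

For the upper bound near the orbit, take a cut-off Gaussian in the normal directions, times the lowest quark state at $\nu\mathbb 1$ transported by gauge rotations. This is a well-defined color singlet, because the fermion number is even. Its kinetic energy along the orbit is $O(\nu^{-2})$. Near $M=0$, take a Gaussian times any colorless quark state of the sector.

For analyticity, rescale $M\to\nu M$. The form domain is then independent of $\nu$, so $H_0$ is an analytic family of type (B) [16]. Its lowest level has constant multiplicity by Theorem 1. That level and its projector are therefore analytic. So is $\Phi$, since $|M|^2$ is form-bounded by (2.4). ∎

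Equation (3.4) determines the massless phase diagram on the scale $\nu$, for all three chemical potentials. From Table 1, at large $\nu$,

$$E(2,2)>\tfrac23E(1,1)+\tfrac13E_{YM},\qquad E(3,3)>\tfrac13E(1,1)+\tfrac23E_{YM}.$$

Hence I$_{-2}$ and I$_{-3}$ always lie above I$_{-1}$ or I$_{-4}$, and **both phases disappear at weak coupling**. The third LOFF-like phase, II$_{-2}$, does exist there. Comparing the entries of Table 1, it occupies, up to $O(\nu^{2/5})$, the region

$$|\mu_I|<\frac\nu2,\qquad-\frac{\nu+2|\mu_I|}4<\Delta<|\mu_I|-\frac\nu2 .$$

Theorem 6 also applies to the one-flavor model, where it disagrees with the extrapolations of [6]. That work reports transitions near $g\simeq0.11$–$0.12$ at which $\Phi$ diverges, with the ground state near $M=0$ for smaller $g$. We find that $\Phi$ can jump when different sectors cross, but cannot diverge at finite non-zero $g$. As $g\to0$, the ground state lies at the non-trivial minimum, with energy tending to $5/(2R)$ rather than $9/(2R)$. A likely cause of the difference is that this minimum recedes beyond the reach of any fixed oscillator basis.

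## 4 Discussion

The spin assignments of [3] hold at every finite coupling, and the LOFF-like phases are ground states of the full model at finite chemical potential. The shape of the phase diagram depends more strongly on the coupling. At strong coupling the known phases are pushed out to chemical potentials of order $g^2/R$, and at weak coupling two of them are lost.

Some questions remain. We have not excluded ground states of spin $J\ge2$ inside the bounded set of Theorem 2, except as stated in Theorem 4. By Theorem 1, such states could occur only for $(|B|,|I|)=(1,1)$, $(1,2)$ or $(2,1)$. The constant $K$ is not optimized, and $\nu_0$ is not made explicit. At intermediate coupling, the positions of the phase boundaries still require numerical input.

# Appendices

## A Spin-0 sectors

We follow the strategy of [8]. Let $W$ be a finite-dimensional representation of $SO(4)$. Let $h(X)=h(0)+\Gamma(X)$ be real symmetric on $W$, and let $\{k_j\}$ be a possibly empty set of matrices closed under adjoints. On matrix-valued functions $\Psi(X)\in\mathrm{End}\,W$, consider an $SO(4)$-invariant operator

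$$\mathcal H\Psi=H_{YM}\Psi+h\Psi+\Psi h-\sum_jk_j\Psi k_j^\dagger. \tag{A.1}$$

Let $\mathcal A$ be the algebra generated by all $h(X)$ and $k_j$. It contains the $SO(4)$ generators, because $[\Gamma(X),\Gamma(Y)]=\Gamma([X,Y])$.

**Lemma 3.** Every ground state of $\mathcal H$ is an $SO(4)$ singlet. If $\mathcal A$ is irreducible, the ground state is unique and can be chosen positive definite.

*Proof.* The ground space is spanned by Hermitian functions. Split one into its positive and negative parts, $\Psi=\Psi_+-\Psi_-$, and replace it by $|\Psi|=\Psi_++\Psi_-$.

- The norm and the $V$ and $h$ terms are unchanged.
- The kinetic energy does not increase, since $\Psi\mapsto|\Psi|$ is a Hilbert–Schmidt contraction on Hermitian matrices.
- The last term does not increase, since $\mathrm{Tr}(\Psi_\pm k\Psi_\mp k^\dagger)\ge0$.

So $|\Psi|$, and hence $\Psi_\pm$, lie in the ground space. They are smooth by elliptic regularity.

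Now let $\Psi\ge0$ be a ground state of energy $E$. Expand the Feynman–Kac formula in the $k$ term. Every term is positive semidefinite, and keeping the first gives

$$\Psi(X_0)\ge\mathbb E\Big[e^{\int_0^t(E-V)}\,G\,\Psi(\omega_t)\,G^\dagger\Big].$$

Here $\omega$ is Brownian motion from $X_0$, and $G$ is the time-ordered exponential of $-h(\omega)$. If $\Psi(X_0)v=0$, then $\Psi(\omega_t)G^\dagger v=0$ for almost every path, and by continuity for every path. Take the straight path to any point $Y$ and let $t\to0$. This gives $\Psi(Y)v=0$, so the kernel of $\Psi$ is independent of $X$.

For $v$ in this kernel, the equation $\langle v,(\mathcal H\Psi)v\rangle=0$ gives $\Psi k_j^\dagger v=0$. Then $(\mathcal H\Psi)v=0$ gives $\Psi h(X)v=0$. The projector onto the range of $\Psi$ therefore commutes with $\mathcal A$, and so with $SO(4)$.

Suppose a Hermitian ground state $\Psi$ has zero $SO(4)$ average. We have $\Psi_\pm=\pm\Pi_\pm\Psi$, with constant invariant projectors $\Pi_\pm$. So $\Psi_\pm$ also have zero average, and being positive semidefinite they vanish. This proves the first claim.

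If $\mathcal A$ is irreducible, each $\Pi_\pm$ is 0 or 1. Every Hermitian ground state is then definite, and no two can be orthogonal. ∎

Singlets satisfy the Gauss law, so the lemma identifies physical ground states. We apply it three times.

1. For active occupations $(n,n)$, take $W=\Lambda^n\mathbb C^4$ and no $k_j$. The $\Gamma(X)$ generate $\mathfrak{sl}(4)$, which acts irreducibly.

2. For $\ell=0$ and $m>0$, let $W$ be the Fock space of four modes $a_p$, and let $h=\Gamma(X)+cN$. Use the basis $b^\dagger_{p_1}\cdots b^\dagger_{p_n}d^\dagger_{q_n}\cdots d^\dagger_{q_1}|0\rangle$, and reverse the sign of $m$ by $b\to-b$. Up to a constant, $H$ is (A.1) with $\{k_j\}=\{\sqrt m\,a_p,\sqrt m\,a_p^\dagger\}$, restricted to matrices commuting with $N$. The algebra is irreducible. Conjugation by $e^{i\theta N}$ commutes with (A.1) and preserves positivity, so the unique ground state does commute with $N$.

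3. For Theorem 1(c), reverse $\ell_2$ if necessary, so that the two flavors have the same Hamiltonian. Take $W$ to be a fixed-charge subspace of one flavor for the first statement, and its whole Fock space for the second.

When all quarks are inert, the ground state is $\Omega$.

## B Spin-1 sectors

By the symmetries of Section 2, it suffices to treat one flavor with $\ell=-1$. This sector has two $\psi$ particles, with modes $(p,\alpha)$, where $p=1,\dots,4$ and $\alpha=\pm$ is the chirality. We again reverse the sign of $m$.

For $m=0$ the sector splits into the blocks $(--)$, $(+-)$ and $(++)$, which have $(N_b,N_d)=(0,2)$, $(1,3)$ and $(2,4)$. In that case we work in one block and set $c=0$, since $c$ only adds a constant. We impose the Gauss law at the end.

**The lower bound.** Write $X=O\,\mathrm{diag}(\lambda)\,O^T$, with $O\in SO(4)$ and $\lambda_1<\dots<\lambda_4$. The excluded degenerate matrices have codimension two, and removing them does not change the Sobolev space $H^1$. The measure factorizes as $d\mu(\lambda)\,dO$, with $dO$ the normalized Haar measure, and

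$$|\nabla\Psi|^2=|\nabla_\lambda\Psi|^2+\sum_{r<s}\frac{|\partial_{rs}\Psi|^2}{2(\lambda_r-\lambda_s)^2}. \tag{B.1}$$

Here $\partial_{rs}$ differentiates along the circles $O\,R_{rs}(\theta)$, where $R_{rs}(\theta)$ rotates the $rs$ plane.

For a pair of modes $\xi=(p\alpha,q\beta)$, let $e_\xi(O)=(Oe_p\otimes\alpha)\wedge(Oe_q\otimes\beta)$, with projector $\Pi_\xi(O)$. Call $\xi$ *split* if $p<q$, and *paired* if $p=q$. Define

$$\psi_\xi=\langle e_\xi(O),\Psi\rangle,\qquad w_\xi(\lambda)=\|\psi_\xi(\lambda,\cdot)\|_{L^2(dO)}.$$

Let $P_{rs}$ exchange the labels $r$ and $s$ in $\xi$. The key inequality is

$$|w-P_{rs}w|^2\le\|F-\widetilde F\|^2\le\|\partial_{rs}F\|^2, \tag{B.2}$$

where $F(O)$ is $\Psi$ at fixed $\lambda$, $\widetilde F(O)=F(OR_{rs}(\pi/2))$, and the norms are in $L^2(dO)$.

To prove the first step, note that a quarter turn maps $e_\xi$ to $\pm e_{P_{rs}\xi}$. So $\langle e_\xi,\widetilde F\rangle$ has norm $w_{P_{rs}\xi}$, and the triangle inequality applies to each component. For the second step, $F$ has period $\pi$ on each circle, so $F=\sum_kF_ke^{2ik\theta}$. Now use $|1-(-1)^k|^2\le4k^2$, in which equality holds exactly for $|k|\le1$.

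Also, $|\nabla_\lambda w_\xi|\le\|\nabla_\lambda\psi_\xi\|$, and the Cauchy–Schwarz inequality bounds the mass term. Hence $\langle\Psi,H\Psi\rangle\ge\mathcal Q[w]$, where

$$\mathcal Q[w]=\int d\mu\Big\{\tfrac12|\nabla w|^2+V|w|^2+\sum_{r<s}\frac{|w-P_{rs}w|^2}{4(\lambda_r-\lambda_s)^2}+\langle w,\widetilde hw\rangle\Big\}. \tag{B.3}$$

On split states, $\widetilde h$ has diagonal entries $\alpha(\lambda_p+c)+\beta(\lambda_q+c)$, and entries $-m$ between states that differ in one chirality. On paired states it vanishes.

**Paired states do not contribute.** The split and paired parts of (B.3) decouple, and the paired part has energy at least $E_{YM}$. The split part has a strictly lower minimum, as two trial functions show.

For $m>0$, take $w_\xi=\Omega\,\varphi_\alpha\varphi_\beta$, where $\varphi$ is the lowest eigenvector of $\left(\begin{smallmatrix}c&-m\\-m&-c\end{smallmatrix}\right)$. Since $\sum_p\lambda_p=0$, its energy is $E_{YM}-2\sqrt{c^2+m^2}$.

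For $m=0$, take $w_\xi=\Omega$ on the split states of the block. Its energy is $E_{YM}$. It is not a minimizer, because $\widetilde hw\ne0$ violates the Euler–Lagrange equation.

**The bound is attained.** Let $w$ be supported on split states, and let $A$ be an antisymmetric $4\times4$ matrix. Put

$$\Psi_A=\sum_{\xi\ \rm split}w_\xi(\lambda)\,(O^TAO)_{pq}\,e_\xi(O)=\sum_{\xi\ \rm split}w_\xi\,\Pi_\xi(O)\,\Theta_A, \tag{B.4}$$

where $\Theta_A$ is the constant two-particle state with components $A_{pq}$ in each chirality block. The signs of the eigenvectors cancel, so $\Psi_A$ is a function of $X$. All the $(O^TAO)_{pq}$ have the same $L^2$ norm, which we set to 1.

On an $rs$ circle, $(O^TAO)_{rs}$ is constant. Each term of (B.4) is therefore homogeneous of degree 0 or 2 in $(\cos\theta,\sin\theta)$, so only $|k|\le1$ occurs. Moreover, $\widetilde F=\sum_\xi w_{P_{rs}\xi}\Pi_\xi\Theta_A$. Both steps of (B.2) are thus equalities, and $\langle\Psi_A,H\Psi_A\rangle=\mathcal Q[w]$.

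Consequently $H$ and $\mathcal Q$ have the same minimum, which is below $E_{YM}$. This minimum is reached for every $A$, including the colorless ones described below. In particular, $\delta>0$.

**Uniqueness.** The off-diagonal couplings in $\mathcal Q$ are non-positive and connect all the split states under consideration. By the strong maximum principle, a non-negative minimizer has all its split components strictly positive. If $w$ is any real minimizer, then $|w|\pm w$, with absolute values taken componentwise, are minimizers or zero. So every real minimizer has a fixed sign, and the minimizer $w$ is unique up to a factor.

Let $\Psi$ be any ground state. Its norms $w_\xi$ form this minimizer, its paired components vanish, and every inequality above is an equality. Define

$$\Theta=\sum_{\xi\ \rm split}\frac{\psi_\xi}{w_\xi}\,e_\xi(O).$$

Equality in the $\lambda$-derivatives makes $\Theta$ independent of $\lambda$. Equality in the first step of (B.2) gives

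$$F+\widetilde F=\sum_\xi(w_\xi+w_{P_{rs}\xi})\,\Pi_\xi\Theta.$$

Equality in the second step says that this vector is constant on each $rs$ circle.

Group $e_\xi$ with $e_{P_{rs}\xi}$, and add the paired states at $r$ and $s$ to the group of $(r+,s-)$. Each group spans a subspace that is fixed along the circle. On each such subspace, $F+\widetilde F$ is a constant positive multiple of $\Theta$. So $\Theta$ is constant on all the circles, and hence on $SO(4)$.

This constant vector is orthogonal to the paired states for every $O$. Each of its chirality blocks is therefore an antisymmetric matrix. For $m>0$, equality in the mass term makes these matrices coincide. Thus $\Psi=\Psi_A$ for some $A$.

The map $A\mapsto\Psi_A$ is $SO(4)$-covariant, so the ground space is

$$\Lambda^2\mathbb C^4=(\text{spin }1,\ \text{color singlet})\oplus(\text{spin }0,\ \text{color triplet}).$$

The Gauss law keeps exactly one spin-1 triplet. This completes the proof of Theorem 1.

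**The spin fraction.** The triplet is spanned by the $\Psi_{\eta_k}$, where $\eta_1,\eta_2,\eta_3$ are the quaternion units that generate spin. These are antisymmetric signed permutation matrices, and their permutations $\pi_k$ are the three double transpositions. Up to a common factor $i$, the operators $J_k$ and $S_k$ act by $\frac12[\eta_k,\cdot\,]$, on $A$ and on the matrix $\Psi_{pq}$ respectively.

After summing over the triplet, the integrand of $f=\frac12\langle S\cdot J\rangle$ is invariant, so we may set $O=1$. Extend $w$ by $w_{q\beta,p\alpha}=w_{p\alpha,q\beta}$. For $k\ne l$, suppressing chiralities,

$$\tfrac12[\eta_k,\Psi_{\eta_l}]_{pq}=\tfrac12\epsilon_{kln}(\eta_n)_{pq}\,\big(w_{\pi_kp,\,q}+w_{p,\,\pi_kq}\big).$$

Pairing this with $\epsilon_{kln}\Psi_{\eta_n}$ and summing gives

$$f=\frac{\sum_{\alpha,\beta}\sum_{p,q,r\ \rm distinct}\int d\mu\;w_{p\alpha,q\beta}\,w_{p\alpha,r\beta}}{2\sum_{\alpha,\beta}\sum_{p\ne q}\int d\mu\;w_{p\alpha,q\beta}^2}>0 .$$

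## C Energies along the valley

**Lower bound.** Let $\zeta=e^{-\mathcal T/2}/\|e^{-\mathcal T/2}\|_{HS}$. Since $\|\partial_{ia}\mathcal T\|=1$, Duhamel's formula and Hölder's inequality give $\|\partial_{ia}\zeta\|_{HS}\le\frac12$. The Gibbs state $\zeta^2$ has entropy at most $\log6$, so $\mathrm{Tr}(\mathcal T\zeta^2)\le-x+\log6$.

Apply Lemma 2 to the columns of $\phi\zeta$, for a scalar function $\phi$, and sum. This gives

$$H_{YM}\ge2x-\tfrac98-2\log6\ge2x-5. \tag{C.1}$$

By (2.3), $\Gamma\ge-Dx-4y$. Also, $V\ge V_0-3\nu|xyz|+\nu^2x^2/2$, where $V_0$ is the potential at $\nu=0$. Apply (C.1) at $\nu=0$ to a fraction $1-\nu$ of $-\frac12\nabla^2+V_0$, and drop the remaining kinetic energy:

$$H_0\ge\tfrac12\nu^2x^2-(D-2+2\nu)x-5+\big[\nu V_0-3\nu|xyz|-4y\big].$$

Since $V_0\ge y^4/2$ and $V_0\ge\frac32|xyz|^{4/3}$, the bracket is at least $-C\nu^{-1/3}$. Minimizing over $x\ge0$ gives the first bound in (3.3).

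**Trial states.** Take $k=2$ or $4$ half-filled species. Let $\omega(M)$ be a real unit eigenvector of $\mathcal T$ with eigenvalue $-x$, and set

$$\Psi=\chi(x)\,e^{-x(y^2+z^2)/2}\,\omega(M)^{\otimes k},$$

cut off smoothly between $y=\frac12$ and $y=1$. Here $\chi$ is a fixed bump function rescaled to $[L,L+b]$, with $L\ge2$ and $1\le b\le L$. Because $k$ is even, $\Psi$ is single-valued and is an $SO(4)$ singlet.

The measure is $(x^2-y^2)(x^2-z^2)(y^2-z^2)\,dx\,dy\,dz$. The factor $y^2-z^2$ is the Jacobian for real $2\times2$ matrices. The Gaussian is therefore the ground state of four oscillators of frequency $x$, with energy $2x$ and $y^2=O(1/L)$.

The other two Jacobian factors, the $x$-dependence of the Gaussian, the term $y^2z^2/2$ and $|\nabla\omega|^2$ each change the energy by $O(L^{-2})$. The cubic term averages to zero, and the effect of the cutoff is exponentially small. Including the derivative of $\chi$,

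$$\langle H_0\rangle=\big\langle(2-k)x+\tfrac12\nu^2x^2\big\rangle+O(b^{-2}+\nu^2).$$

The choice $k=4$, $L=2/\nu^2$, $b=1$ gives the second bound in (3.3). At $\nu=0$, let $b=L\to\infty$. The energy then tends to $-\infty$ for $k=4$ and to 0 for $k=2$, as used in Theorem 5.
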